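\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Be}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Marked sparse random graphs are nearly Ramanujan\\ along every large deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The empirical neighborhood distribution of a sparse Erd\H{o}s--R\'enyi graph with i.i.d.\ marks satisfies a large deviation principle, which describes only balls of bounded radius. We prove that a local large deviation nevertheless determines global features of the graph. Condition the neighborhood distribution to be close to any law $\mu$ of finite rate. Outside an event of exponentially small conditional probability, and after deleting a small fraction of the vertices, the largest eigenvalues of every local operator are close to explicit functions of $\mu$. They are given by the top of the spectrum of the limiting tree and by the outliers that local functions produce. This yields the exponential rate of the lower tails of these eigenvalues. We also show that $\mu$ determines the size of the giant component whenever its infinite part is ergodic with mean degree larger than two. The proof applies an entropy inequality to a perturbed Gaussian free field. It gives in particular a short proof of Friedman's second eigenvalue theorem, with an exponentially small error probability once small dense subgraphs are excluded. The estimates extend to the stochastic Kuramoto model.

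\medskip\noindent
\emph{Keywords and phrases:} large deviations, local topology, sparse random graphs, Ramanujan graphs, giant component, interacting diffusions.

\noindent MSC 2020: 60F10, 05C80, 60B20.
\end{abstract}

\section{Introduction}

Local statistics of a sparse graph count the vertices whose neighborhood has a given shape. Global statistics, such as the spectral gap or the size of the largest component, are not continuous functions of the local ones. A regular expander of large girth and the disjoint union of two such expanders cannot be told apart locally.

Large deviations are well understood for local statistics. Bordenave and Caputo~\cite{bc} proved a large deviation principle for the empirical neighborhood distribution of sparse random graphs, and Delgosha and Anantharam~\cite{da} extended their entropy to finitely many marks. Baldasso, Oliveira, Pereira and Reis~\cite{bopr} treated marks in Polish spaces, with interacting diffusions in mind. They point out that the topology is too coarse to see the giant component. The same is true of the extreme eigenvalues, which govern expansion and the linear stability of a dynamics on the graph.

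We show that this information is not lost. Among the graphs that realize a given local deviation, all but an exponentially small proportion have essentially the same extreme spectrum, and it can be computed from the local law.

\bigskip
\noindent\textbf{Main results.}
Fix $d>0$ and Polish spaces $\Theta$ and $\Xi$. Let $G_n$ be the Erd\H{o}s--R\'enyi graph $G(n,d/n)$ with i.i.d.\ marks in $\Theta$ on its vertices and i.i.d.\ pairs of marks in $\Xi$ on its edges, as in~\cite{bopr}. Let $U(G_n)$ be its empirical neighborhood distribution, $I$ the rate function of $U(G_n)$, and $B(\mu,\delta)$ a L\'evy--Prokhorov ball. A law with $I(\mu)<\infty$ is the law of a unimodular rooted marked tree $(T,o)$.

A \emph{local operator} $A$ assigns to each marked graph $G$ a symmetric matrix $A_G$ of bounded range, whose entries depend continuously on the marked graph around them (Section~\ref{s:local}). Examples are the adjacency matrix, weighted Laplacians and the Jacobian of the Kuramoto drift, with the rows and columns of vertices of large degree set to zero.

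A law $\mu$ of finite rate carries two spectral objects. The first is
\[
\rho(\mu)=\operatorname*{ess\,sup}_{\mu}\ \max\operatorname{spec}(A_T),
\]
where $A_T$ acts on $\ell^2(T)$. The second is the bounded self-adjoint operator on $L^2(\mu)$ given by
\[
(\mathbf A\varphi)(T,o)=\sum_{v}A_T(o,v)\,\varphi(T,v).
\]
For $k\geq1$ we combine them into
\begin{equation}\label{eq:lambda}
\lambda_k(\mu)=\inf\big\{z>\rho(\mu):\ \one_{(z,\infty)}(\mathbf A)\text{ has rank less than }k\big\}.
\end{equation}
For the adjacency matrix of the $d$-regular tree, $L^2(\mu)$ consists of the constants, so $\lambda_1(\mu)=d$ and $\lambda_2(\mu)=2\sqrt{d-1}$.

Planting a fixed dense subgraph has only polynomial cost and can create an outlier. At the exponential scale we must therefore allow a few vertices to be deleted. For $G$ with $n$ vertices, the \emph{trimmed eigenvalue} $\lambda_k^\eps(G)$ is the minimum, over vertex sets $S$ with $|S|\leq\eps n$, of the $k$-th largest eigenvalue of $A_G$ with the rows and columns of $S$ removed.

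\begin{theorem}\label{t:main}
Let $I(\mu)<\infty$, let $A$ be a local operator and let $k\geq1$.
\begin{enumerate}
\item[(a)] For every $x<\lambda_k(\mu)$ there are $\eps,\delta>0$ such that $\lambda_k^\eps(G)>x$ for every sufficiently large finite marked graph $G$ with $U(G)\in B(\mu,\delta)$.
\item[(b)] For every $\eps>0$ there are $\delta,c>0$ such that, for all large $n$,
\[
\P\big(U(G_n)\in B(\mu,\delta),\ \lambda_k^\eps(G_n)>\lambda_k(\mu)+\eps\big)\leq e^{-n(I(\mu)+c)}.
\]
\end{enumerate}
\end{theorem}

Part (a) is an elementary bound of Alon--Boppana type, and the content of the theorem is part (b). Since $\P(U(G_n)\in B(\mu,\delta))\geq e^{-nI(\mu)-o(n)}$, the event in (b) has exponentially small conditional probability. The same holds under any conditioning of probability $e^{-nI(\mu)-o(n)}$ that forces $U(G_n)\to\mu$. The law $\mu$ need not be Markov or ergodic, and its degrees need not be bounded.

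Theorem~\ref{t:main} identifies the rate of a family of non-local events.

\begin{theorem}\label{t:tail}
For every local operator $A$, every $k\geq1$ and every $x\in\R$,
\[
\lim_{\eps\downarrow0}\ \limsup_{n\to\infty}\frac1n\log\P\big(\lambda_k^\eps(G_n)\leq x+\eps\big)
=-\inf\{I(\mu):I(\mu)<\infty,\ \lambda_k(\mu)\leq x\},
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{theorem}

Next we turn to the largest component $\mathcal C_{\max}$. An event is \emph{invariant} if it does not depend on the position of the root. A unimodular law is \emph{ergodic} if all invariant events have probability zero or one.

\begin{theorem}\label{t:giant}
Let $I(\mu)<\infty$. Let $\Omega$ be an invariant event of positive probability such that $\mu(\,\cdot\mid\Omega)$ is ergodic and has mean root degree larger than $2$. For every $\eps>0$ there are $\delta,c>0$ such that, for all large $n$,
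\[
\P\big(U(G_n)\in B(\mu,\delta),\ |\mathcal C_{\max}|<(\mu(\Omega)-\eps)n\big)\leq e^{-n(I(\mu)+c)}.
\]
\end{theorem}

For small $\delta$ and large $n$, the condition $U(G_n)\in B(\mu,\delta)$ forces $|\mathcal C_{\max}|\leq(\mu(|T|=\infty)+\eps)n$. So when Theorem~\ref{t:giant} applies with $\Omega=\{|T|=\infty\}$, the giant has the size that $\mu$ predicts. The degree hypothesis cannot be dropped, as the random $2$-regular graph shows.

Finally, the method gives a short proof of Friedman's theorem~\cite{friedman}, in a robust form. Call a graph on $n$ vertices \emph{$(\eta,\beta)$-sparse} if every set $W$ of at most $\beta n$ vertices spans at most $(1+\eta)|W|$ edges.

\begin{theorem}\label{t:friedman}
Let $d\geq3$ be an integer and let $\eta,\beta,\eps>0$. There is $c>0$ such that the following holds for large $n$. With probability at least $1-e^{-cn}$, a uniform $d$-regular graph on $n$ vertices either is not $(\eta,\beta)$-sparse, or has all its nontrivial adjacency eigenvalues bounded in absolute value by $(1+\eta)\,2\sqrt{d-1}+\eps$.
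\end{theorem}

A standard first moment computation bounds the expected number of sets of size $s$ that span more than $(1+\eta)s$ edges by $(C(s/n)^\eta)^s$. Hence, for small $\beta$, the random regular graph is $(\eta,\beta)$-sparse with probability tending to one, and Friedman's theorem follows.

\begin{remark}
The constants $\delta$ and $c$ come from compactness, and we obtain no rate of convergence. We do not compute the cost of an upper deviation of $\lambda_k^\eps$. We only show that it exceeds $I(\mu)$.
\end{remark}

\subsection{Proof overview}

\noindent\textbf{Delocalized vectors.}
Let $z>\rho(\mu)$ and $Q=z-A$, so that $Q$ is positive on the tree. Suppose that a non-negligible share of the graphs near $\mu$ carry a bounded vector $f$ that is uncorrelated with all local functions and satisfies $\langle f,Qf\rangle\leq-cn$. Let $Y$ approximate the Gaussian field with covariance $Q^{-1}$, and consider the random labeling $Y+tf$.

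Translation does not change entropy, so $Y+tf$ has the same entropy as $Y$. A first moment argument bounds this entropy by a Bethe entropy, which depends only on local statistics. At $t=0$ the bound is an equality, because the Gaussian field is Markov. Since $f$ has conditional mean zero, the translation changes the Bethe entropy by $\frac{t^2}{2}\langle f,Qf\rangle+O(t^4n)$. For small $t$ this is negative, which is a contradiction.

\medskip
\noindent\textbf{Localized vectors.}
After a few deletions, every small vertex set spans barely more edges than vertices. Such a set can be cut at random into pieces of bounded diameter, with each edge cut with small probability. On each piece $Q$ is almost nonnegative, because the piece looks like part of the tree. A general vector splits into a delocalized part and a localized part that do not interact.

\subsection{Related works}

Besides~\cite{bc,da,bopr}, we mention the relative entropy formula for $I$ of Ramanan and Yasodharan~\cite{ry}. Large deviations of component sizes, without neighborhoods, were obtained by Andreis, K\"onig, Langhammer and Patterson~\cite{aklp}. Van der Hofstad~\cite{vdh} gave a criterion for the giant to be determined by the local limit. Theorem~\ref{t:giant} gives this conclusion along large deviations.

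Friedman's theorem was reproved by Bordenave~\cite{bordenave}, extended to polynomials in random permutations by Bordenave and Collins~\cite{bcol}, reproved again by Chen, Garza-Vargas, Tropp and van Handel~\cite{cgtv}, and sharpened by Huang, McKenzie and Yau~\cite{hmy}. Bordenave, Lelarge and Massouli\'e~\cite{blm} treated the non-backtracking matrix of Erd\H{o}s--R\'enyi graphs and block models. These works estimate moments or resolvents in specific models, and they need no trimming. Their error probabilities are not exponentially small, so their conclusions do not pass to a conditioning on a large deviation. To our knowledge Theorem~\ref{t:main} is the first result that does so for a general law $\mu$.

Several of our ingredients are known. Proposition~\ref{p:entropy} is a conditional form of the entropy inequalities for typical processes of Backhausz and Szegedy~\cite{bs} and of Backhausz, Bordenave and Szegedy~\cite{bbs}. Its right-hand side is an analogue of Bowen's relative $f$-invariant~\cite{bowen}, and its proof uses the colored configuration model of~\cite{bc,da}. The closest precedent for our argument is~\cite{bs}, where an entropy inequality and Gaussian noise are used to show that almost eigenvectors of random regular graphs are Gaussian. The link between the second variation of the Bethe free energy and the spectrum appears in~\cite{wf,skz}. Identity~\eqref{eq:junction} is classical for finite Gaussian graphical models~\cite{lauritzen}. Treating the large and small coordinates of a vector separately goes back to Kahn and Szemer\'edi~\cite{fks}.

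\section{Notation}

\subsection{Graphs and marks}

Graphs are simple and locally finite. Rooted connected marked graphs, taken up to isomorphism, carry the local topology. For $G$ on $[n]=\{1,\dots,n\}$, we write $(G,v)$ for the component of $v$ rooted at $v$, and $U(G)=\frac1n\sum_v\delta_{(G,v)}$. If the vertices carry additional \emph{labels} $x=(x_v)$, we treat these as part of the marks and write $U(G,x)$.

We use the mass transport principle for unimodular laws~\cite{al}, and the following result.

\begin{theorem}[\cite{bopr}, Theorem 1.2; \cite{bc}]\label{t:ldp}
The sequence $U(G_n)$ satisfies a large deviation principle with speed $n$ and a good rate function $I$. If $I(\mu)<\infty$, then $\mu$ is unimodular, is carried by trees and has finite mean degree.
\end{theorem}

The last two properties follow from~\cite{bc} by forgetting the marks. From now on $\mu$ denotes a law of finite rate.

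\subsection{Local operators}\label{s:local}

Fix integers $r,D\geq1$. An edge is \emph{light} if both of its endpoints have degree at most $D$. The \emph{light distance} is the graph distance along light edges. Let $B_v$ be the light ball of radius $r$ around $v$, and put $S_e=B_u\cap B_v$ for a light edge $e=\{u,v\}$. The sizes of these sets are bounded in terms of $r$ and $D$.

\begin{definition}
A \emph{local operator} is a bounded continuous real function $A_G(u,v)$ of the doubly rooted marked graph $(G,u,v)$ that is symmetric in $u,v$ and, for some $r$ and $D$, vanishes unless $u\in B_v$.
\end{definition}

The absolute row sums of $A_G$ are bounded by a constant $L$ that does not depend on $G$. The identity and all polynomials in $A$ are local operators. For a bounded operator $M$ on $\ell^2(T)$ that depends equivariantly on $T$, we write $\tr_\mu M=\E[M(o,o)]$.

\subsection{Ports and conditional laws}

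To condition on a tree we need names for its vertices. Give each vertex an independent uniform ordering of its edges, and call the rank of an edge its \emph{port} at that vertex. A path is encoded by the pairs of ports of its edges. This names every vertex of a rooted tree.

Let $\hat\mu$ be a unimodular law of labeled marked trees that projects to $\mu$. Let $\cF$ be the $\sigma$-field generated by the rooted tree with its marks and ports, but without its labels. By mass transport, moving the root along a given list of pairs of ports is a measure preserving partial bijection. Hence the conditional law of the labels given $\cF$ does not depend on the position of the root. In particular, for integrable real labels $f$,
\begin{equation}\label{eq:mean}
\E[f_v\mid\cF]=m(T,v),\qquad\text{where }m(T,o)=\E[f_o\mid T,o].
\end{equation}
For a finite $\cF$-measurable set $B$ of vertices, $H(x_B\mid\cF)$ and $h(x_B\mid\cF)$ denote the Shannon and the differential entropy of the conditional law of $x_B$. They are random variables.

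\subsection{The Bethe average}

For a bounded quantity $\phi$ attached equivariantly to the sets $B_v$ and $S_e$, put
\[
\Be[\phi(B)]=\E\Big[\phi(B_o)-\frac12\sum_{e\ni o,\ e\text{ light}}\phi(S_e)\Big].
\]
Suppose that each of these sets $B$ carries a bounded equivariant matrix $K_B$ indexed by $B\times B$ and extended by zero. Mass transport gives
\begin{equation}\label{eq:transport}
\Be\Big[\sum_{x,y\in B}K_B(x,y)\Big]=\E\Big[\sum_y\Big(\sum_vK_{B_v}-\sum_eK_{S_e}\Big)(o,y)\Big].
\end{equation}
A vertex $w$ lies in $B_v$ exactly when $v$ is a vertex of the finite tree $B_w$. It lies in $S_e$ exactly when $e$ is an edge of that tree. Taking identity matrices in~\eqref{eq:transport} therefore gives
\begin{equation}\label{eq:one}
\Be\big[|B|\big]=1.
\end{equation}

\section{Proof preparation}

This section states the three propositions on which the theorems rest. We use outer probabilities, so that no selection has to be measurable.

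\begin{definition}
An \emph{optimal sequence} for $\mu$ is a family of sets $E_n$ of marked graphs on $[n]$, indexed by infinitely many $n$, such that
\[
\P(G_n\in E_n)\geq e^{-nI(\mu)-o(n)}\qquad\text{and}\qquad U(G)\to\mu\ \text{ uniformly over }G\in E_n.
\]
To \emph{thin} an optimal sequence is to replace it by an optimal sequence of subsets, along a subsequence.
\end{definition}

If the estimate of Theorem~\ref{t:main}(b) or of Theorem~\ref{t:giant} fails for all choices $\delta=c=1/j$, then a diagonal choice of $n$ produces an optimal sequence of graphs that all violate the conclusion. We will show that no such sequence exists.

\begin{lemma}\label{l:compact}
Let $(E_n)$ be optimal, and let each $G\in E_n$ carry real labels $f^G$ with $\|f^G\|^2\leq n$. After thinning, $U(G,f^G)$ converges to some law $\hat\mu$, uniformly over $G\in E_n$.
\end{lemma}

We call any such $\hat\mu$ a \emph{limit law}. It is unimodular, projects to $\mu$ and satisfies $\E f_o^2\leq1$.

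\begin{proof}
Take one graph from each $E_n$. The proportion of vertices whose ball of radius $R$ contains a label of modulus above $M$ is at most $K/M^2$ plus the proportion whose ball of radius $2R$ has more than $K$ vertices. So the measures $U(G,f^G)$ along any such choice are tight. It follows that, for each $j$, finitely many balls of radius $1/j$ cover all the measures $U(G,f^G)$ with $G\in E_n$ and $n$ large. Choose $n_j$ so large that the logarithm of the number of balls is at most $n_j/j$, and keep the most likely ball. The resulting sets are optimal and their diameters tend to zero. A subsequence of them converges.
\end{proof}

The first proposition bounds the number of labelings that the graphs of an optimal sequence can carry.

\begin{proposition}\label{p:entropy}
Let $(E_n)$ be optimal for $\mu$ and let $\mathbb A$ be a finite set. For each $G\in E_n$ let $X^G$ be a random element of $\mathbb A^{[n]}$. Assume that, uniformly over $G\in E_n$, we have $U(G,X^G)\to\hat\mu$ in probability and $H(X^G)\geq sn-o(n)$. Then, for all $r$ and $D$,
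\[
s\leq\Be\big[H(x_B\mid\cF)\big],
\]
where $x$ denotes the labels under $\hat\mu$.
\end{proposition}

The second is the main step. It says that the part of a vector that is not a local function obeys every positivity constraint that holds on the tree.

\begin{proposition}\label{p:gauss}
Let $\hat\mu$ be a limit law with labels $f$ and conditional mean $m$. Let $Q$ be a local operator with $Q_T\geq0$ almost surely, and let $\mathbf Q$ be the associated operator on $L^2(\mu)$. Then
\[
\E\big[f_o\,(Q_Tf)_o\big]\geq\langle m,\mathbf Qm\rangle.
\]
\end{proposition}

The third handles vectors of small support.

\begin{proposition}\label{p:small}
Let $(E_n)$ be optimal for $\mu$, let $Q$ be a local operator with $Q_T\geq0$ almost surely, and let $\eps>0$. There is $\beta>0$ such that, after thinning, each $G\in E_n$ has a set $S$ of at most $\eps n$ vertices with the following property. Every vector $g$ supported on at most $\beta n$ vertices outside $S$ satisfies $\langle g,Q_Gg\rangle\geq-\frac\eps2\|g\|^2$.
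\end{proposition}

The last two are combined through the following decomposition.

\begin{lemma}\label{l:split}
Let $\Gamma_n$ be marked graphs on $[n]$ with labels $f_n$, such that $\|f_n\|^2=n$ and $U(\Gamma_n,f_n)\to\hat\mu$. There are restrictions $w_n$ of $f_n$ to sets of $o(n)$ vertices such that, for every local operator $Q$,
\[
\tfrac1n\langle f_n,Q_{\Gamma_n}f_n\rangle=\E\big[f_o(Q_Tf)_o\big]+\tfrac1n\langle w_n,Q_{\Gamma_n}w_n\rangle+o(1).
\]
Moreover $\frac1n\sum_vf_n(v)\varphi(\Gamma_n,v)\to\langle m,\varphi\rangle$ for every bounded continuous $\varphi$.
\end{lemma}

\begin{proof}
Let $M_n\to\infty$ so slowly that $u_n=f_n\one_{\{|f_n|\leq M_n\}}$ satisfies $\frac1n\|u_n\|^2\to\E f_o^2$. Then $w_n=f_n-u_n$ is supported on at most $n/M_n^2$ vertices. The values $u_n(v)^2$ are uniformly integrable and $U(\Gamma_n,u_n)\to\hat\mu$, so $\frac1n\langle u_n,Qu_n\rangle\to\E[f_o(Qf)_o]$. The vector $Qw_n$ has norm $O(\sqrt n)$ and is supported on $o(n)$ vertices. By uniform integrability, $\langle u_n,Qw_n\rangle=o(n)$. The last claim holds because the values $f_n(v)$ are uniformly integrable.
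\end{proof}

\section{From the propositions to the theorems}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:tail}}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Suppose first that $x<\rho(\mu)$. By unimodularity there is $R$ such that, with positive $\mu$-probability, the restriction of $A_T$ to the light ball of radius $R$ around the root has an eigenvalue above $x$. This event is open. So, for some $\alpha>0$ and small $\delta$, a graph with $U(G)\in B(\mu,\delta)$ contains at least $\alpha n$ such balls at mutual light distance more than $r$. Deleting $\alpha n/2$ vertices leaves at least $k$ of them intact.

Suppose now that $\rho(\mu)\leq x<\lambda_k(\mu)$. Then $\mathbf A-x$ is positive definite on a $k$-dimensional subspace of $L^2(\mu)$. By density we may take this subspace to be spanned by bounded continuous functions $\varphi_1,\dots,\varphi_k$. The matrix of $\frac1n(A_G-x)$ on the vectors $(\varphi_i(G,v))_v$ is a continuous function of $U(G)$. Setting $\eps n$ coordinates to zero changes it by $O(\eps)$. So it stays positive definite for small $\delta$ and $\eps$.
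\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Suppose that the claim fails for some $\eps$. Then there is an optimal sequence on which $\lambda_k^\eps(G)>\lambda_k(\mu)+\eps$. Put $Q=\lambda_k(\mu)+\eps/4-A$, so that $Q_T\geq0$ almost surely.

By~\eqref{eq:lambda}, the spectral projection of $\mathbf A$ above $\lambda_k(\mu)+\eps/8$ has rank less than $k$. If $(\varphi_i)$ is an orthonormal basis of its range, then $\mathbf Q+2L\sum_i\varphi_i\otimes\varphi_i\geq\eps/8$. Replace each $\varphi_i$ by a nearby bounded continuous function, so that this operator remains nonnegative. Then
\begin{equation}\label{eq:perp}
\langle\psi,\mathbf Q\psi\rangle\geq0\qquad\text{for all }\psi\in L^2(\mu)\text{ orthogonal to the }\varphi_i.
\end{equation}

Thin the sequence by Proposition~\ref{p:small}, and let $S$ be the set that it provides. By the Courant--Fischer principle, each $G\in E_n$ has a vector $f^G$ that vanishes on $S$, is orthogonal to the fewer than $k$ vectors $(\varphi_i(G,v))_v$, and satisfies
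\begin{equation}\label{eq:bad}
\|f^G\|^2=n,\qquad\langle f^G,Q_Gf^G\rangle<-\tfrac34\eps n.
\end{equation}
Thin again to obtain a limit law, take one graph from each $E_n$, and apply Lemma~\ref{l:split}. The conditional mean $m$ is orthogonal to the $\varphi_i$. Proposition~\ref{p:gauss} and~\eqref{eq:perp} give $\E[f_o(Q_Tf)_o]\geq0$. Proposition~\ref{p:small} gives $\langle w_n,Qw_n\rangle\geq-\eps n/2$ for large $n$. This contradicts~\eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
Let $J$ be the infimum in the statement. If $I(\mu)<\infty$ and $\lambda_k(\mu)\leq x$, then the large deviation lower bound and Theorem~\ref{t:main}(b) give, for every $\eps>0$,
\[
\P\big(\lambda_k^\eps(G_n)\leq x+\eps\big)\geq e^{-nI(\mu)-o(n)}-e^{-n(I(\mu)+c)}.
\]
This proves the lower bound.

For the upper bound, let $\alpha<J$. Every $\mu$ in the compact set $\{I\leq\alpha\}$ has $\lambda_k(\mu)>x$. Note that $\lambda_k^\eps$ can only increase when $\eps$ decreases. By Theorem~\ref{t:main}(a) and a finite cover, there are $\eps_0>0$ and an open set $O\supset\{I\leq\alpha\}$ such that $\lambda_k^\eps(G)>x+\eps$ whenever $\eps\leq\eps_0$, the graph is large and $U(G)\in O$. Finally, $\P(U(G_n)\notin O)\leq e^{-\alpha n+o(n)}$.
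\end{proof}

\subsection{Proof of Theorem~\ref{t:giant}}

Put $a=\mu(\Omega)$. We may assume that $\eps\leq a$. Suppose that there is an optimal sequence on which every component has fewer than $(a-\eps)n$ vertices. Finite trees have average degree below $2$, so by ergodicity the trees of $\Omega$ are infinite.

Choose a continuous $\varphi$ with values in $[0,1]$ and $\E|\varphi-\one_\Omega|<\eps/20$. The \emph{mass} of a vertex set $W$ of $G$ is $\frac1n\sum_{v\in W}\varphi(G,v)$. If $K_n\to\infty$ slowly enough, the components with more than $K_n$ vertices have total mass at least $a-\eps/10-o(1)$. Each of them has mass at most $a-\eps$. So some union $W$ of these components has mass in $[\eps/4,\,a-\eps/2]$. Indeed, take a single component of mass at least $\eps/4$ if there is one, and otherwise add components until the mass reaches $\eps/4$.

Let $X^G=\one_W$, and thin to obtain a limit law. Its labels $x$ are constant on the tree, vanish on finite trees, and satisfy $0<\E[x_o\one_\Omega]<a$. By~\eqref{eq:mean}, $p=\P(x_o=1\mid\cF)$ is an invariant function. It is therefore constant on $\Omega$, with a value in $(0,1)$.

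Let $H(p)$ be the binary entropy of $p$. Apply Proposition~\ref{p:entropy} with $s=0$ and $r=1$. Every set $B_v$ and $S_e$ has conditional entropy $H(p)$. Letting $D\to\infty$, we obtain
\[
\E\big[H(p)\,(2-\deg(o))\big]\geq0.
\]
Finite trees contribute zero to this expectation. A unimodular law of infinite trees has mean degree at least $2$~\cite[Theorem~6.1]{al}, and biasing by an invariant function preserves unimodularity. So the infinite trees outside $\Omega$ contribute at most zero. The contribution of $\Omega$ is strictly negative, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:friedman}}

Take trivial marks, and let $\mu$ be the point mass at the $d$-regular tree. By~\cite{bc}, $e^{-I(\mu)}=e^{-d}d^d/d!$. The enumeration of regular graphs~\cite{bender} then shows that $G_n$ is $d$-regular with probability $e^{-nI(\mu)+o(n)}$, for $dn$ even. On this event $G_n$ is uniform.

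The laws carried by $d$-regular graphs and lying outside $B(\mu,\delta)$ form a closed set on which $I=\infty$. So, if the theorem fails, there is an optimal sequence of $(\eta,\beta)$-sparse $d$-regular graphs, each having an eigenvector $f\perp\one$ whose eigenvalue has modulus above $(1+\eta)\rho+\eps$. Here $\rho=2\sqrt{d-1}$. After thinning we may assume that these eigenvalues have a common sign $\sigma$. Let $A$ be the adjacency matrix and put $Q=\rho-\sigma A$. With $\|f\|^2=n$, we have
\[
\langle f,Qf\rangle<-(\eta\rho+\eps)n.
\]

Pass to a limit law and apply Lemma~\ref{l:split}. The function $m$ is constant and orthogonal to $\one$, so it vanishes. Proposition~\ref{p:gauss} gives $\E[f_o(Q_Tf)_o]\geq0$.

Apply Lemma~\ref{l:orient} to the subgraph induced by the support of $w_n$. Its adjacency matrix equals $(1+\eta)\E[A_F]$, where $F$ is a random subgraph oriented with out-degrees at most one. For every such $F$ and every vector $w$,
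\[
|\langle w,A_Fw\rangle|\leq\sum_{u\to v}\Big(\sqrt{d-1}\,w_u^2+\frac{w_v^2}{\sqrt{d-1}}\Big)\leq\rho\,\|w\|^2.
\]
Hence $\langle w_n,Qw_n\rangle\geq-\eta\rho n$, which is a contradiction. \qed

\section{The entropy inequality}

We now prove Proposition~\ref{p:entropy}. We give independent uniform ports to all graphs, including $G_n$.

\subsection{Types}

Choose countable bases of $\Theta$ and $\Xi$ made of balls whose boundaries $\mu$-almost surely contain no mark. For an integer $h\geq r$, partition each space by the first $h$ of these balls. The partitions are nested, and the cell of each point shrinks to that point as $h\to\infty$.

Fix $h$. An edge is \emph{free} if both of its endpoints have degree at most $D+h$. In particular, light edges are free. Color each oriented edge by the cell of its mark. Color each vertex $v$ by the cell of its mark and by $\min(\deg v,D+h+1)$.

Consider the universal cover of the subgraph of free edges, with its colors and ports. The \emph{type} $t_v$ of a vertex is the ball of radius $h$ around $v$ in this cover. The type $t_e$ of an oriented free edge $e=(u,v)$ is the part of the cover within distance $h-1$ of $u$ or $v$, rooted at $e$. There are finitely many types. The type $t_e$ is determined by $t_u$ and the port of $e$ at $u$, so we may regard it as the type of a half-edge at $u$. We write $\bar t$ for the reversal of an edge type $t$.

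The \emph{profile} $\Pi$ of a graph consists of the types $(t_v)_{v\in[n]}$ and the list of its non-free edges, with their ports and colors. A \emph{matching} for $\Pi$ is a pairing of the free half-edges in which type $t$ is always paired with type $\bar t$.

Every matching produces a colored multigraph with the same profile. Indeed, we check by induction on $j\leq h-1$ that the branch of depth $j$ beyond each half-edge is the one recorded in $\Pi$. That branch consists of the colors and ports of the edge, the color of the vertex $v$ at its other end, and the branches of depth $j-1$ beyond the other half-edges of $v$. By induction it is what $t_v$ records. The pairing rule says that this agrees with what the original half-edge records.

The probability that $G_n$, with its colors and ports, equals a given graph depends only on the degrees and on the numbers of vertices and edges of each color. These are functions of $\Pi$. Hence, \emph{given $\Pi$, the graph $G_n$ is uniform among the matchings that produce a simple graph}. By Lemma~\ref{l:simple}, these make up a proportion at least $e^{-o(n)}$ of all matchings, uniformly in $\Pi$.

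\subsection{The first moment}

For $x\in\mathbb A^{[n]}$, let the \emph{pattern} $y_v$ be the labeling that $x$ induces on the light ball of radius $r$ inside $t_v$. For a light half-edge $e$ at $v$, the pattern $y_v$ determines a pattern $y_e$ on the copy of $S_e$. Let $\pi_h$ be the law of $(t_o,y_o)$ under $\hat\mu$. Call $x$ \emph{good} if the empirical law of the pairs $(t_v,y_v)$ is within $\delta_n$ of $\pi_h$ in total variation. Let $Z$ be the number of good labelings of $G_n$.

We choose $\delta_n\to0$ so slowly that, for every $G\in E_n$, the labeling $X^G$ is good with probability at least $1-\delta_n$. The probability here is over $X^G$ and the ports. This is possible because the cells have null boundaries, and because averages of bounded local functions of the ports concentrate. For at least half of the choices of ports, $X^G$ is then good with conditional probability at least $1-2\delta_n$. For these choices, $H(X^G)\leq\log Z+\log2+2\delta_nn\log|\mathbb A|$. Therefore
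\begin{equation}\label{eq:Zlow}
\E Z\geq e^{-nI(\mu)+sn-o(n)}.
\end{equation}

For the upper bound, fix $\Pi$. A labeling is determined by its patterns $(y_v)$. Fix the empirical law $q_t$ of the patterns among the vertices of each type $t$. There are polynomially many choices for these laws. They determine the empirical law $q_t$ of the patterns among the light half-edges of each type $t$. The number of families $(y_v)$ with these laws is at most $\exp\sum_vH(q_{t_v})$.

A matching is compatible with $(y_v)$ only if paired light half-edges carry the same pattern, up to reversal $b\mapsto\bar b$. Suppose that there are $N$ half-edges of a light type $t$, of which $N_b$ have pattern $b$. The proportion of compatible pairings of this type is either zero or
\[
\frac{\prod_bN_b!}{N!}\quad\text{if }t\neq\bar t,
\qquad\qquad
\frac{\prod_{\{b,\bar b\}:\,b\neq\bar b}N_b!\ \prod_{b=\bar b}(N_b-1)!!}{(N-1)!!}\quad\text{if }t=\bar t.
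\]
By Stirling's formula these are at most $n^{O(1)}e^{-NH(q_t)}$ and $n^{O(1)}e^{-NH(q_t)/2}$ respectively. In the first case the factor accounts for both $t$ and $\bar t$. So, for a uniform matching, the expected number of labelings with the given empirical laws is at most
\[
n^{O(1)}\exp\Big(\sum_vH(q_{t_v})-\frac12\sum_{e\text{ light half-edge}}H(q_{t_e})\Big).
\]
The exponent equals $n$ times a continuous function of the empirical law of the pairs $(t_v,y_v)$. Let $\Phi_h$ be the value of this function at $\pi_h$. Dividing by the probability of simplicity, we obtain
\begin{equation}\label{eq:Zup}
\E Z\leq e^{n\Phi_h+o(n)}\,\P(\mathcal T_n),
\end{equation}
where $\mathcal T_n$ is the event that the empirical law of the types $t_v$ is within $\delta_n$ of their law under $\mu$.

\subsection{Letting the depth grow}

For a law $\mu'$, let $\operatorname{cov}(\mu')$ be the law of the marked universal cover. The map $\operatorname{cov}$ is continuous. If $R_h\to\infty$ slowly, then with $\mu$-probability tending to one the ball of radius $R_h$ has all its degrees at most $D+h$ and all its marks in cells of diameter at most $1/R_h$. On this event the type of the root determines that ball up to an error $1/R_h$ in the marks. So there are $\eps_h\downarrow0$ such that, for large $n$, the event $\mathcal T_n$ implies that $U(G_n)$ lies in the closed set
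\[
K_h=\{\mu':\operatorname{cov}(\mu')\text{ is within distance }\eps_h\text{ of }\mu\}.
\]
Laws of finite rate are carried by trees. So $\mu$ is the only law of finite rate in $\bigcap_hK_h$. Since $I$ is good, $\inf_{K_h}I\to I(\mu)$. Combining~\eqref{eq:Zlow} and~\eqref{eq:Zup} with the large deviation upper bound gives
\[
s\leq\Phi_h+I(\mu)-\inf_{K_h}I.
\]

Finally, $\Phi_h$ is the Bethe average of the entropies of $x_{B_o}$ given $t_o$ and of $x_{S_e}$ given $t_e$. As $h$ grows, the $\sigma$-fields generated by these types increase to those of the rooted and the edge-rooted marked tree with ports. By martingale convergence, $\Phi_h\to\Be[H(x_B\mid\cF)]$. This proves Proposition~\ref{p:entropy}. \qed

\section{The Gaussian perturbation}

In this section we prove Proposition~\ref{p:gauss}. Adding a small multiple of the identity to $Q$, we may assume that $Q_T\geq\kappa>0$ almost surely. Clipping the labels at height $M$ gives another limit law, and both sides of the inequality are continuous in $L^2$. So we may also assume that the labels are bounded.

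Put $f^\circ_v=f_v-m(T,v)$. By~\eqref{eq:mean},
\[
\E[f_o(Q_Tf)_o]=\langle m,\mathbf Qm\rangle+\E[f_o^\circ(Q_Tf^\circ)_o].
\]
We must show that the last term is nonnegative. Let $r$ and $D$ be the parameters of $Q$. Put $C=Q_T^{-1}$, and write $C_B$ for the principal submatrix of $C$ on a set $B$.

\subsection{Two identities}

\begin{lemma}\label{l:junction}
With all matrices extended by zero,
\begin{equation}\label{eq:junction}
\sum_vC_{B_v}^{-1}-\sum_eC_{S_e}^{-1}=Q_T,
\end{equation}
and
\begin{equation}\label{eq:logdet}
\Be[\log\det C_B]=-\tr_\mu\log Q_T.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the left-hand side of~\eqref{eq:junction}. It is a bounded operator of bounded range. Fix a vertex $w$, and put $\beta_B=C_B^{-1}C_{B,w}$, extended by zero. Column $w$ of $WC$ is $\sum_v\beta_{B_v}-\sum_e\beta_{S_e}$.

If $w\in B$, then $\beta_B=\delta_w$. The sets that contain $w$ correspond to the vertices and the edges of the finite tree $B_w$, so together they contribute $\delta_w$. The sets in other light components have $\beta_B=0$.

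The remaining vertices $v$ and edges $e$ are in bijection: associate with $v$ the first edge $e$ of the path from $v$ to $w$. Removing $S_e$ from the light component leaves two parts, one on each side of $e$, at distance more than $r$ from each other. One part contains $B_v\setminus S_e$ and the other contains $w$. So the restriction of $Q_T$ to the complement of $S=S_e$ is block diagonal, and so is its inverse
\[
C_{S^c}-C_{S^c,S}\,C_S^{-1}C_{S,S^c}.
\]
Hence $C(x,w)=C_{x,S}\,\beta_S$ for $x\in B_v\setminus S$. The same identity is trivial for $x\in S$. This means that $\beta_{B_v}=\beta_{S_e}$, so the remaining terms cancel in pairs. Thus $WC$ is the identity, which proves~\eqref{eq:junction}.

For~\eqref{eq:logdet}, let $Q_s=1-s+sQ_T$ and $C^s=Q_s^{-1}$ for $s\in[0,1]$. By~\eqref{eq:transport}, and by~\eqref{eq:junction} applied to $Q_s$,
\[
\frac{\mathrm d}{\mathrm ds}\Be[\log\det C^s_B]
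=\Be\big[\operatorname{Tr}\big((C^s_B)^{-1}\dot C^s_B\big)\big]
=\tr_\mu(Q_s\dot C^s)
=-\frac{\mathrm d}{\mathrm ds}\tr_\mu\log Q_s.
\]
Both sides of~\eqref{eq:logdet} vanish at $s=0$.
\end{proof}

\subsection{Translating the field}

Given $\cF$, let $Y$ be a centered Gaussian field on $T$ with covariance $C$, independent of $f$.

\begin{lemma}\label{l:translate}
For every $t\in\R$,
\begin{equation}\label{eq:translate}
\tfrac12\log(2\pi e)-\tfrac12\tr_\mu\log Q_T\leq\Be\big[h(Y_B+tf_B^\circ\mid\cF)\big].
\end{equation}
\end{lemma}

\begin{proof}
The operator $Q_G$ need not be positive on a finite graph, so we approximate. Let $L$ bound the norm of $Q_G$ for all $G$. Let $p$ be a polynomial that is positive on $[-L,L]$ and uniformly close there to $\max(x,\kappa)^{-1/2}$. For $G\in E_n$ put
\[
X=p(Q_G)\xi+tf^G,
\]
where $\xi$ is a standard Gaussian vector. Approximating $\log p$ by polynomials, we have, uniformly over $G\in E_n$,
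\[
\tfrac1nh(X)=\tfrac12\log(2\pi e)+\tfrac1n\operatorname{Tr}\log p(Q_G)
\longrightarrow s_p:=\tfrac12\log(2\pi e)+\tr_\mu\log p(Q_T).
\]
Also $U(G,X)$ converges in probability to the law of the tree labeled by $X=p(Q_T)\xi+tf$, because $X_v$ is a continuous local function of the marks, of $f^G$ and of the independent noise.

For an integer $j$, let $[x]_j$ be $\lfloor jx\rfloor$ clipped to $[-j^2,j^2]$. The vector $(\lfloor jX_v\rfloor)_v$ has entropy at least $h(X)+n\log j$. Each $X_v$ is Gaussian with bounded mean and variance, so clipping loses at most $n\,o_j(1)$ of this entropy. Here $o_j(1)\to0$ as $j\to\infty$, uniformly in $n$ and $G$. Proposition~\ref{p:entropy} gives
\[
s_p+\log j-o_j(1)\leq\Be\big[H([X_B]_j\mid\cF)\big].
\]

Given $\cF$, the law of $X_B$ is a mixture of Gaussian laws of bounded dimension, with bounded means and with covariances bounded above and below. The densities of such mixtures are equicontinuous and have uniform Gaussian tails. Consequently
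\[
H([X_B]_j\mid\cF)=|B|\log j+h(X_B\mid\cF)+o_j(1)
\]
uniformly. By~\eqref{eq:one} the terms in $\log j$ cancel, and we get $s_p\leq\Be[h(X_B\mid\cF)]$.

Now let $p$ converge uniformly to $\max(x,\kappa)^{-1/2}$. Then $p(Q_T)^2\to C$ in norm, uniformly in $T$, and the differential entropies converge for the same reason as above. Finally, replacing $f$ by $f^\circ$ is an $\cF$-measurable translation, which changes no conditional entropy.
\end{proof}

\subsection{Proof of Proposition~\ref{p:gauss}}

Let $\gamma_B$ be the centered Gaussian density with covariance $C_B$. Let $q_B$ be the conditional density of $Y_B+tf_B^\circ$ given $\cF$. Writing $D(\cdot\|\cdot)$ for relative entropy,
\begin{align*}
h(q_B)&=-\int q_B\log\gamma_B-D(q_B\|\gamma_B)\\
&=\frac{|B|}2\log(2\pi e)+\frac12\log\det C_B
+\frac{t^2}2\,\E\big[\langle f_B^\circ,C_B^{-1}f_B^\circ\rangle\mid\cF\big]-D(q_B\|\gamma_B).
\end{align*}
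Let $g$ be a conditionally independent copy of $f^\circ$. A Gaussian integration gives
\[
0\leq D(q_B\|\gamma_B)\leq\int\frac{q_B^2}{\gamma_B}-1
=\E\big[\exp\big(t^2\langle f_B^\circ,C_B^{-1}g_B\rangle\big)\mid\cF\big]-1=O(t^4).
\]
The last step holds uniformly as $t\to0$. It uses that the inner product is bounded and has conditional mean zero.

Take Bethe averages. By~\eqref{eq:transport} and~\eqref{eq:junction},
\[
\Be\big[\langle f_B^\circ,C_B^{-1}f_B^\circ\rangle\big]=\E[f_o^\circ(Q_Tf^\circ)_o].
\]
Using also~\eqref{eq:one} and~\eqref{eq:logdet}, the right-hand side of~\eqref{eq:translate} equals
\[
\tfrac12\log(2\pi e)-\tfrac12\tr_\mu\log Q_T+\frac{t^2}2\,\E[f_o^\circ(Q_Tf^\circ)_o]+O(t^4).
\]
Hence $0\leq\frac{t^2}2\E[f_o^\circ(Q_Tf^\circ)_o]+O(t^4)$. Dividing by $t^2$ and letting $t\to0$ completes the proof. \qed

\section{Vectors of small support}

We now prove Proposition~\ref{p:small}. Let $L$ bound the absolute row sums of $Q$, and let $K$ bound the sizes of the balls $B_v$. Choose $\eta>0$ and an integer $R$ with $rL(\eta+2/R)\leq\eps/4$.

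Apply Lemma~\ref{l:dense} with $\alpha=\eps/(2K)$ and $C=I(\mu)+1$, and let $\beta'$ be the constant it provides. After thinning, each $G\in E_n$ has a set $W$ of at most $\alpha n$ vertices outside of which every set of at most $\beta'n$ vertices spans at most $1+\eta$ times as many edges as it has vertices.

Let $S_1=\bigcup_{v\in W}B_v$. Let $S_2$ be the set of vertices $v$ such that the restriction of $Q_G$ to the light ball of radius $3R$ around $v$ has an eigenvalue at most $-\eps/4$. This condition defines a closed set of $\mu$-measure zero, so $|S_2|=o(n)$. Put $S=S_1\cup S_2$ and $\beta=\beta'/K$. Then $|S|\leq\eps n$ for large $n$.

Let $g$ be supported on at most $\beta n$ vertices outside $S$. Let $N$ be the union of the balls $B_v$ over its support. Then $N$ is disjoint from $W$ and $|N|\leq\beta'n$. Lemma~\ref{l:orient}, applied to the light edges inside $N$, gives a random partition of $N$. Its pieces have light diameter at most $3R$, and each light edge inside $N$ is cut with probability at most $\eta+2/R$.

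If $u$ and $v$ lie in the support of $g$ and $Q_G(u,v)\neq0$, they are joined inside $N$ by a light path of length at most $r$. So they fall in different pieces with probability at most $r(\eta+2/R)$. Writing $g_P$ for the restriction of $g$ to a piece $P$, we get
\[
\Big|\langle g,Q_Gg\rangle-\E\sum_P\langle g_P,Q_Gg_P\rangle\Big|\leq rL(\eta+2/R)\|g\|^2\leq\tfrac\eps4\|g\|^2.
\]
A piece that meets the support of $g$ lies in the light ball of radius $3R$ around a vertex outside $S_2$. Hence $\langle g_P,Q_Gg_P\rangle\geq-\frac\eps4\|g_P\|^2$. Summing over the pieces proves the proposition. \qed

\section{Application to interacting diffusions}

Consider the stochastic Kuramoto model on $G(n,d/n)$, over a time interval $[0,t_0]$:
\[
\mathrm d\theta_v=(\omega_v+b_v)\dd t+\mathrm dW_v,\qquad b_v=K\sum_{u\sim v}\sin(\theta_u-\theta_v).
\]
The $W_v$ are independent Brownian motions. The pairs $(\omega_v,\theta_v(0))$ are i.i.d., and $\omega_v$ is bounded. Let $G_n^\theta$ be the graph with each vertex marked by its frequency and its path. For $K=0$ the marks are i.i.d., and we denote this marked graph by $G_n$ and its rate function by $I$.

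The $b_v$ are the partial derivatives of $\mathcal H=K\sum_{\{u,v\}}\cos(\theta_u-\theta_v)$, where the sum is over edges, and $\Delta\mathcal H=-2\mathcal H$. By Girsanov's theorem and It\^o's formula, as in~\cite{bopr}, the law of $G_n^\theta$ has density $e^{nF(U(G))}$ with respect to that of $G_n$. Here $F(\mu)=\int\psi\dd\mu$ and
\[
\psi(G,o)=\frac K2\sum_{u\sim o}\Big(\cos(\theta_u-\theta_o)\Big|_0^{t_0}+\int_0^{t_0}\cos(\theta_u-\theta_o)\dd t\Big)
-\int_0^{t_0}\Big(\omega_ob_o+\frac{b_o^2}2\Big)\dd t.
\]
The function $\psi$ is continuous but unbounded. It satisfies $\psi\leq C_0\deg(o)$ for a constant $C_0>0$.

\begin{theorem}\label{t:kuramoto}
Suppose that $I(\mu)<\infty$ and $F(\mu)>-\infty$. Then Theorem~\ref{t:main}(b) and Theorem~\ref{t:giant} hold for $G_n^\theta$, with $I(\mu)-F(\mu)$ in place of $I(\mu)$.
\end{theorem}

The difference $I-F$ is the form that the rate function of gradient diffusions takes in~\cite{bopr}. One may take for $A$ the Jacobian $(\partial b_v/\partial\theta_u)$ at a fixed time, restricted to vertices of degree at most $D$. Its positive eigenvalues are the unstable directions of the drift. The theorem then says that an unstable direction which survives trimming, and which $\mu$ does not predict, has a strictly positive additional cost.

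\begin{proof}
Let $\delta$ and $c$ be the constants for $G_n$. The function $\psi_M=\psi\one_{\{\deg(o)\leq M\}}$ is bounded and continuous. Since $\psi$ is $\mu$-integrable, $\int\psi_M\dd\mu\leq F(\mu)+c/6$ for large $M$. By Lemma~\ref{l:degrees}, for large $M$ we also have
\[
C_0\sum_v\deg(v)\one_{\{\deg(v)>M\}}\leq cn/6
\]
outside an event of probability $e^{-n(I(\mu)-F(\mu)+c)}$. This event concerns only the underlying graph, so it has the same probability in both models. Fix such an $M$, and decrease $\delta$ so that $\int\psi_M$ exceeds its value at $\mu$ by at most $c/6$ on $B(\mu,\delta)$.

On $\{U(G)\in B(\mu,\delta)\}$, outside the exceptional event, the density is at most $e^{n(F(\mu)+c/2)}$. The probabilities in question are therefore at most $2e^{-n(I(\mu)-F(\mu)+c/2)}$.
\end{proof}

\appendix
\section{Additional lemmas}

\begin{lemma}\label{l:simple}
Fix $h$. Uniformly over the profiles of simple graphs on $[n]$, a uniform matching produces a simple graph with probability at least $e^{-o(n)}$.
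\end{lemma}

\begin{proof}
Group the free half-edges into classes $\{t,\bar t\}$, and call a class small if it has at most $\sqrt n$ half-edges. With probability at least $e^{-O(\sqrt n\log n)}$, all small classes are paired as in some fixed simple graph with the given profile. Condition on this event.

A non-free edge cannot be duplicated, since one of its endpoints has no free half-edge. The endpoints of free edges have bounded degree. In a class of size $N>\sqrt n$, a given pair of half-edges is matched with probability $O(1/N)$. It follows that the expected number of loops and of pairs of parallel edges is bounded. So, with probability at least $1/2$, there are at most $K$ of them, for a constant $K$.

Each such defect involves an edge of a large class. Switch that edge with an edge of the same type that is not part of a defect and is at distance at least two from it along free edges. Such an edge exists for large $n$. The switch removes a defect and creates none. After at most $K$ switches the graph is simple, and each simple outcome arises from at most $n^{O(K)}$ matchings.
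\end{proof}

\begin{lemma}\label{l:dense}
For all $\eta,\alpha,C>0$ there is $\beta>0$ such that the following holds with probability at least $1-e^{-Cn}$, for large $n$. The graph $G(n,d/n)$ has a set $W$ of at most $\alpha n$ vertices such that every set $W'$ disjoint from $W$, with $|W'|\leq\beta n$, spans at most $(1+\eta)|W'|$ edges.
\end{lemma}

\begin{proof}
Let $W$ be the union of a maximal family of disjoint sets of size at most $\beta n$ that violate the edge bound. Suppose that $|W|>\alpha n$ and $\beta\leq\alpha/2$. Merge these sets into at most $1/\beta$ blocks with sizes in $[\beta n,2\beta n]$, discarding a remainder of size less than $\beta n$. The blocks have total size $s\geq\alpha n/2$, and there are at least $(1+\eta)s$ edges inside blocks.

For given $s$ there are at most $2^n\beta^{-s}$ choices of blocks. They contain at most $\beta ns$ pairs of vertices, so the probability of having that many edges is at most $(ed\beta)^{(1+\eta)s}$. The total probability is at most
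\[
\sum_{s\geq\alpha n/2}2^n\big((ed)^{1+\eta}\beta^\eta\big)^s,
\]
which is below $e^{-Cn}$ for small $\beta$.
\end{proof}

\begin{lemma}\label{l:orient}
Let $\Gamma$ be a finite graph in which every vertex set $W$ spans at most $(1+\eta)|W|$ edges.
\begin{enumerate}
\item There is a random oriented subgraph $F$, with all out-degrees at most one, that contains each edge with probability $1/(1+\eta)$.
\item For every integer $R\geq1$ there is a random partition of the vertices into pieces of diameter at most $3R$, such that each edge is cut with probability at most $\eta+2/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $j$ edges of $\Gamma$ meet at least $j/(1+\eta)$ vertices. By the fractional form of Hall's theorem, the incidence graph between edges and vertices has a fractional matching that gives total weight $1/(1+\eta)$ to each edge and at most $1$ to each vertex. In a bipartite graph a fractional matching is an average of matchings. Draw one of them, and orient each matched edge away from its vertex. This proves the first claim.

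Each component of $F$ has at most one cycle. From each cycle of length at least $R$, delete a uniformly chosen edge. In each component, measure levels from the remaining cycle if there is one, and from an arbitrary vertex otherwise. Choose a uniform residue modulo $R$, and delete the edges between levels $j$ and $j+1$ for every $j$ in that residue class. The resulting components have diameter at most $3R$. Each edge of $\Gamma$ is lost with probability at most $\eta+1/R+1/R$.
\end{proof}

\begin{lemma}\label{l:degrees}
For all $\gamma>0$ and $C\in\R$, and all sufficiently large $M$, the graph $G(n,d/n)$ satisfies, for large $n$,
\[
\P\Big(\sum_v\deg(v)\one_{\{\deg(v)>M\}}>\gamma n\Big)\leq e^{-Cn}.
\]
\end{lemma}

\begin{proof}
Choose $a$ such that the graph has more than $an$ edges with probability at most $e^{-(C+1)n}$. Otherwise at most $2an/M$ vertices have degree above $M$, and on the event in question they meet at least $\gamma n/2$ edges. A fixed set of that size does so with probability at most $(4ead/(\gamma M))^{\gamma n/2}$. A union bound over the $2^n$ sets completes the proof.
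\end{proof}

\end{document}
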